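\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gammacat}{\mathbf{\Gamma Lp_{o}}}
\newcommand{\bruckcat}{\mathbf{BrLp_{o}}}

\title{Reflections, $\Gamma$-loops and Bruck loops of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Greer's theorem that the categories of $\Gamma$-loops of odd order and of Bruck loops of odd order are isomorphic. A loop of either kind amounts to a system of point reflections $S_x$, and the $\Gamma$-loop product of $x$ and $y$ is the unique fixed point of $S_xS_1S_y$. The $\Gamma$-loop axioms are then read off by inverting and conjugating this permutation.
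\end{abstract}

\subjclass[2020]{20N05}
\keywords{$\Gamma$-loops, Bruck loops, involutory latin quandles}
\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a binary operation that has a neutral element $1$ and whose left and right translations are all bijective; see \cite{bruck,hala} for the general theory. It is \emph{uniquely $2$-divisible} if squaring is a bijection, and then $x^{1/2}$ denotes the square root of $x$. We write maps to the right of their arguments.

A loop $(Q,\oplus)$, with left translations $y\lambda_x=x\oplus y$, is a \emph{Bruck loop} if
\begin{align}
\lambda_x\lambda_y\lambda_x&=\lambda_{x\oplus(y\oplus x)}, \tag{Bol}\label{bol}\\
(x\oplus y)^{-1}&=x^{-1}\oplus y^{-1}. \tag{AIP}\label{aip}
\end{align}
Greer \cite{greer} introduced a variety of commutative loops, the \emph{$\Gamma$-loops}, whose definition we recall in \S3. He proved that the category $\gammacat$ of $\Gamma$-loops of odd order is isomorphic to the category $\bruckcat$ of Bruck loops of odd order. His functor $\mathcal B:\gammacat\to\bruckcat$ extends a construction of Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite{JKV}. It replaces the product of $(Q,\cdot)$ by
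\begin{equation}\label{B}
x\oplus y=\bigl(x^{-1}\backslash(y^2x)\bigr)^{1/2},
\end{equation}
where $\backslash$ is left division. The inverse functor $\mathcal G$ replaces the product of $(Q,\oplus)$ by
\begin{equation}\label{G}
x\circ y=1\,\lambda_x\lambda_y[\lambda_y,\lambda_x]^{1/2},
\end{equation}
where $[b,a]=b^{-1}a^{-1}ba$. The square root in \eqref{G} is taken in the group $\Mlt_\lambda(Q)=\langle\lambda_x\mid x\in Q\rangle$, so the definition of $\mathcal G$ presupposes the following consequence of the $Z^*$-theorem.

\begin{theorem}[Glauberman \cite{glauberman2}; see also {\cite[Theorem 2.2]{lectures}}]\label{glauberman}
If $Q$ is a Bruck loop of odd order, then $\Mlt_\lambda(Q)$ has odd order.
\end{theorem}

Greer's proof uses Theorem \ref{glauberman} together with four further steps. Commutator calculations show that $ab[b,a]^{1/2}$ is a $\Gamma$-loop operation on any uniquely $2$-divisible group. An induction with five cases shows that $\Gamma$-loops are power-associative. The theory of twisted subgroups \cite{FKP} identifies the $\lambda_x$ with the elements of $\Mlt_\lambda(Q)$ inverted by an automorphism. Lastly, each composite of the two functors is computed. Vojt\v{e}chovsk\'y's account \cite{lectures} follows Greer and also works with twisted subgroups.

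We need none of these four steps, and Theorem \ref{glauberman} is the only result that our proof quotes. We attach to a loop of either kind a family of reflections $S_x$, and in the other direction we define
\[
x\circ y=\text{the unique fixed point of }S_xS_1S_y .
\]
Uniqueness of the fixed point is a one-line calculation, which also yields \eqref{G}, and existence follows by counting. The functors are mutually inverse because corresponding loops have the same reflections.

Several ingredients are known. The correspondence between reflections and Bruck loops is due to Kikkawa \cite{kikkawa} and Robinson \cite{robinson}; see \cite[Theorem 3.1]{SV}. We reprove it in the form we need. Our fixed point equation is equivalent to the identity in \cite[Lemma 5.1]{greer}. Greer deduces from his theorem that this equation has a unique solution, and the group calculation in our Lemma \ref{key} is essentially the one he uses for division. In the geometry of symmetric spaces, fixed points of three reflections serve to recover a triangle from the midpoints of its sides; see \cite{voglaire}. Our contribution is to take the fixed point as the definition of the product and to derive the theorem from its uniqueness.

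Reflection systems are defined in \S2. They are related to $\Gamma$-loops in \S3 and to Bruck loops in \S4. Greer's theorem (Theorem \ref{main}) follows in \S5, and \S6 shows that it does not extend to all uniquely $2$-divisible loops.

\section{Reflection systems}

\begin{definition}
Let $Q$ be a set with a distinguished element $1$. A \emph{reflection system} on $Q$ is a family $(S_x)_{x\in Q}$ of permutations of $Q$ such that
\begin{itemize}
\item[(R$_1$)]\quad $S_x^2=\id$ and $xS_x=x$ for all $x$,
\item[(R$_2$)]\quad $S_xS_yS_x=S_{yS_x}$ for all $x,y$,
\item[(R$_3$)]\quad the map $\delta:x\mapsto 1S_x$ is a bijection of $Q$.
\end{itemize}
We put $J=S_1$ and $P_x=JS_x$. A \emph{morphism} of reflection systems is a map $f$ with $1f=1$ and $(uS_x)f=(uf)S_{xf}$ for all $u,x$.
\end{definition}

These structures are also known as pointed involutory latin quandles. The example to keep in mind is a group of odd order with $uS_x=xu^{-1}x$, where $J$ is inversion and $\delta$ is squaring.

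\begin{lemma}\label{basic}
In a reflection system:
\begin{itemize}
\item[(i)] $J$ is an automorphism, and $P_{xJ}=S_xJ=P_x^{-1}$;
\item[(ii)] $P_xP_yP_x=P_{yP_x}$;
\item[(iii)] for all $u,v$ there is exactly one $x$ with $uS_x=v$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $1J=1$, $J^2=\id$ and $JS_yJ=S_{yJ}$, which give (i). The last of these identities and the formula $P_x=JS_x$ alone imply
\begin{equation}\label{PS}
P_xP_yP_x=J\,S_xS_{yJ}S_x,\qquad P_{yP_x}=J\,S_{(yJ)S_x},
\end{equation}
so (ii) is a restatement of (R$_2$). For (iii), choose $w$ with $1S_w=u$. Then $uS_x=v$ is equivalent to $1S_wS_xS_w=vS_w$, that is, to $xS_w\delta=vS_w$. This has exactly one solution $x$.
\end{proof}

We will be interested in the systems that satisfy
\begin{equation}\tag{F}\label{F}
\text{for all $x,y\in Q$, the permutation $T_{x,y}=S_xJS_y$ has exactly one fixed point.}
\end{equation}
Observe that
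\begin{equation}\label{fix}
zT_{x,y}=z\iff zS_xJ=zS_y .
\end{equation}
By Lemma \ref{basic}(iii), in any reflection system and for any given $x$ and $z$, exactly one $y$ satisfies these equivalent conditions.

\section{$\Gamma$-loops}

\begin{definition}[\cite{greer}]
A loop $(Q,\cdot)$, with left translations $yL_x=xy$, is a \emph{$\Gamma$-loop} if for all $x,y\in Q$,
\begin{itemize}
\item[($\Gamma_1$)]\quad $xy=yx$,
\item[($\Gamma_2$)]\quad $(xy)^{-1}=x^{-1}y^{-1}$,
\item[($\Gamma_3$)]\quad $L_xL_{x^{-1}}=L_{x^{-1}}L_x$,
\item[($\Gamma_4$)]\quad $P_xP_yP_x=P_{yP_x}$, where $P_x=L_xL_{x^{-1}}^{-1}$.
\end{itemize}
\end{definition}

A commutative loop of odd order is uniquely $2$-divisible. Indeed, for each $w$ there are $|Q|$ pairs $(u,v)$ with $uv=w$, and the swap $(u,v)\mapsto(v,u)$ must fix one of them. So squaring is onto, and hence bijective.

The next result shows in particular that our two uses of the symbol $P_x$ agree.

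\begin{proposition}\label{gammatoS}
Let $(Q,\cdot)$ be a uniquely $2$-divisible $\Gamma$-loop with inversion map $J$. Then
\begin{equation}\label{Sgamma}
S_x=L_x^{-1}JL_x,\qquad\text{that is,}\qquad (xy)S_x=xy^{-1},
\end{equation}
defines a reflection system with $S_1=J$, $JS_x=L_xL_{x^{-1}}^{-1}$ and $x\delta=x^2$. The product $xy$ is a fixed point of $T_{x,y}$.
\end{proposition}

\begin{proof}
Clearly $S_1=J$, and (R$_1$) holds because $J^2=\id$, $1J=1$ and $1L_x=x$. By ($\Gamma_2$) we have $JL_xJ=L_{x^{-1}}$. Hence $JS_xJ=S_{xJ}$ and, using ($\Gamma_3$), $JS_x=L_{x^{-1}}^{-1}L_x=L_xL_{x^{-1}}^{-1}$. So \eqref{PS} holds, and it turns ($\Gamma_4$) into (R$_2$). Next, $1S_x=(xx^{-1})S_x=x^2$, which gives (R$_3$). Finally,
\[
(xy)S_xJS_y=(xy^{-1})JS_y=(yx^{-1})S_y=yx=xy. \qedhere
\]
\end{proof}

\begin{proposition}\label{Stogamma}
In a reflection system satisfying \eqref{F}, let $x\circ y$ be the fixed point of $T_{x,y}$. Then $(Q,\circ)$ is a $\Gamma$-loop whose reflections \eqref{Sgamma} are the given ones. Morphisms between such systems preserve $\circ$.
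\end{proposition}

\begin{proof}
A morphism $f$ carries the fixed point of $T_{x,y}$ to a fixed point of $T_{xf,yf}$, so it preserves $\circ$.

Since $T_{y,x}=T_{x,y}^{-1}$, we have ($\Gamma_1$). Since $T_{1,y}=S_y$ fixes $y$, the element $1$ is neutral. By the remark after \eqref{fix}, the equation $x\circ y=z$ has a unique solution $y$. Thus $(Q,\circ)$ is a commutative loop; let $L_x$ denote its translations. As $T_{x,xJ}=S_xJ\,JS_xJ=J$ fixes $1$, the inverse of $x$ is $xJ$. As $J$ is a morphism, ($\Gamma_2$) holds.

Now conjugate $T_{x,y}=S_xJS_y=P_x^{-1}S_y$ by $S_x$ and by $P_x$. By (R$_2$),
\[
S_xT_{x,y}S_x=S_{yJ}JS_x=T_{yJ,x},\qquad
P_x^{-1}T_{x,y}P_x=P_x^{-1}S_{yP_x}=T_{x,yP_x}.
\]
Comparing fixed points gives
\[
(x\circ y)S_x=x\circ(yJ),\qquad (x\circ y)P_x=x\circ(yP_x).
\]
The first equation is \eqref{Sgamma}, so $P_x=JL_x^{-1}JL_x=L_{x^{-1}}^{-1}L_x$. The second says that $L_x$ commutes with $P_x$, and therefore with $L_{x^{-1}}$. This proves ($\Gamma_3$) and shows that $P_x=L_xL_{x^{-1}}^{-1}$. Now ($\Gamma_4$) is Lemma \ref{basic}(ii).
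\end{proof}

\section{Bruck loops}

Let $(Q,\oplus)$ be a Bruck loop. The map $x\mapsto\lambda_x$ is injective, since $1\lambda_x=x$. Taking $y=1$ in \eqref{bol} gives $\lambda_{x^2}=\lambda_x^2$. Taking $y$ with $y\oplus x=1$ shows that inverses are two-sided and $\lambda_{x^{-1}}=\lambda_x^{-1}$. If $|Q|$ is odd, then squaring is bijective in $\Mlt_\lambda(Q)$ by Theorem \ref{glauberman}, so it is injective in $Q$, and $Q$ is uniquely $2$-divisible.

Here is the correspondence of Kikkawa and Robinson. Conjugation by $\delta$ is used in the same way in \cite{FKP,greer}. The identity \eqref{square} is \cite[Lemma 1]{glauberman1}, and we verify it as in \cite{SV}.

\begin{proposition}\label{bruck}
The formulas
\begin{equation}\label{Sbruck}
uS_x=x\oplus(u^{-1}\oplus x)\qquad\text{and}\qquad \lambda_x=\delta P_x\delta^{-1}
\end{equation}
give mutually inverse bijections between the uniquely $2$-divisible Bruck loop operations on $Q$ with neutral element $1$ and the reflection systems on $Q$. Morphisms of reflection systems preserve $\oplus$.
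\end{proposition}

\begin{proof}
Given the loop, define $S_x$ by the first formula. By \eqref{bol},
\begin{equation}\label{core}
\lambda_{uS_x}=\lambda_x\lambda_u^{-1}\lambda_x .
\end{equation}
This gives (R$_1$) at once. It also gives (R$_2$): with $a=\lambda_x$ and $b=\lambda_y$, both sides send $u$ to the element whose translation is $ab^{-1}a\,\lambda_u^{-1}\,ab^{-1}a$. Here $J$ is inversion and $\delta$ is squaring, so (R$_3$) holds. The second formula, in the form $\lambda_x\delta=\delta P_x$, says that
\begin{equation}\label{square}
(x\oplus y)^2=x\oplus(y^2\oplus x).
\end{equation}
The left translations by the two sides are $\lambda_{x\oplus y}^2$ and $\lambda_x\lambda_y^2\lambda_x$. Both send $(x\oplus y)^{-1}=x^{-1}\oplus y^{-1}$ to $x\oplus y$, so \eqref{square} follows by right cancellation.

Conversely, given the system, define $\lambda_x$ by the second formula and put $x\oplus y=y\lambda_x$. Morphisms commute with $J$, $\delta$ and $\delta^{-1}$, so they preserve $\oplus$. The element $1$ is neutral because $P_1=\id$, $1\delta=1$ and $1P_x=x\delta$. Each $\lambda_x$ is bijective, and $x\oplus y=z$ means $(y\delta J)S_x=z\delta$, which has a unique solution $x$ by Lemma \ref{basic}(iii). So $(Q,\oplus)$ is a loop.

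Lemma \ref{basic}(ii) gives $\lambda_x\lambda_y\lambda_x=\lambda_{yP_x}$. Applying this to $1$ shows that $x\oplus(y\oplus x)=yP_x$, and \eqref{bol} follows. By Lemma \ref{basic}(i), $\lambda_{xJ}=\lambda_x^{-1}$, so inversion is the morphism $J$, and \eqref{aip} follows. Finally $x\oplus(u^{-1}\oplus x)=uJP_x=uS_x$. This is the first formula, and the case $u=1$ shows that squaring is the bijection $\delta$.
\end{proof}

\begin{lemma}\label{key}
Every reflection system on a set $Q$ of odd order satisfies \eqref{F}. In terms of the corresponding Bruck loop, the fixed point of $T_{x,y}$ is given by \eqref{G}.
\end{lemma}

\begin{proof}
Put $a=\lambda_x$, $b=\lambda_y$ and $c=\lambda_z$. By \eqref{fix} and \eqref{core},
\[
zT_{x,y}=z\iff a^{-1}ca^{-1}=bc^{-1}b\iff c(ab)^{-1}c=ba\iff\bigl((ab)^{-1}c\bigr)^2=[b,a].
\]
Square roots in $\Mlt_\lambda(Q)$ are unique by Theorem \ref{glauberman}, so the last equation means $c=ab[b,a]^{1/2}$. As $z=1c$, the only possible fixed point is \eqref{G}.

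Now fix $x$. By the remark after \eqref{fix}, every $z\in Q$ is fixed by one of the $|Q|$ permutations $T_{x,y}$. Each of them fixes at most one point, so each fixes exactly one.
\end{proof}

\section{Inverse functors}

\begin{theorem}[Greer {\cite[Theorem 5.2]{greer}}]\label{main}
Formulas \eqref{B} and \eqref{G} define functors $\mathcal B:\gammacat\to\bruckcat$ and $\mathcal G:\bruckcat\to\gammacat$ that leave underlying sets and maps unchanged. Moreover,
\begin{itemize}
\item[(A)] $\mathcal G\circ\mathcal B=\id_{\gammacat}$,
\item[(B)] $\mathcal B\circ\mathcal G=\id_{\bruckcat}$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a set $Q$ of odd order and an element $1\in Q$. Each $\Gamma$-loop on $Q$ with neutral element $1$ has a reflection system, by Proposition \ref{gammatoS}. Each reflection system on $Q$ satisfies \eqref{F}, by Lemma \ref{key}, and so comes from a $\Gamma$-loop, by Proposition \ref{Stogamma}. It comes from only one, since $xy$ has to be the fixed point of $T_{x,y}$. Together with Proposition \ref{bruck}, this gives bijections between three kinds of structure on $(Q,1)$:
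\[
\{\Gamma\text{-loops}\}\longleftrightarrow\{\text{reflection systems}\}\longleftrightarrow\{\text{Bruck loops}\}.
\]
From left to right we obtain $x\oplus y=y\delta P_x\delta^{-1}=(y^2L_xL_{x^{-1}}^{-1})^{1/2}$, which is \eqref{B}. From right to left we obtain \eqref{G}, by Lemma \ref{key}. Thus $\mathcal B$ and $\mathcal G$ are well defined and mutually inverse on objects.

A homomorphism of loops of either kind is a morphism of their reflection systems, because \eqref{Sgamma} and \eqref{Sbruck} express $uS_x$ by loop operations. Conversely, a morphism of reflection systems preserves both products, by Propositions \ref{Stogamma} and \ref{bruck}. So corresponding loops have exactly the same homomorphisms.
\end{proof}

The facts needed to transfer Glauberman's structure theory to $\Gamma$-loops, as in \cite[\S6]{greer}, are now formal. They include power-associativity in odd order, which Greer proves for all $\Gamma$-loops.

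\begin{corollary}
A $\Gamma$-loop of odd order and its Bruck loop have the same subloops and the same normal subloops. Each element generates the same cyclic group in both.
\end{corollary}

\begin{proof}
In either loop, $1$ is the only element equal to its inverse, so subloops have odd order. Quotients also have odd order. The first claim follows by applying Theorem \ref{main} to inclusions and quotient maps. By \eqref{bol} and induction, every power of $\lambda_x$ is a left translation, so $x$ generates a cyclic group in $(Q,\oplus)$. On an abelian group, \eqref{G} reduces to $x\circ y=x\oplus y$.
\end{proof}

\section{Conclusion}

Propositions \ref{gammatoS}, \ref{Stogamma} and \ref{bruck} do not require finiteness, but Lemma \ref{key} does. Three points of the hyperbolic plane need not be the midpoints of the sides of a triangle (see \cite[Example 3.2]{voglaire}), and this has the following consequence for loops.

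\begin{example}
Let $Q$ be the set of real symmetric positive definite $2\times2$ matrices of determinant $1$. The maps $uS_x=xu^{-1}x$ form a reflection system, whose Bruck loop is $x\oplus y=(xy^2x)^{1/2}$. Put
\[
x=\begin{pmatrix}3&0\\0&1/3\end{pmatrix},\qquad
y=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad g=yx\omega .
\]
For $z\in Q$ we have $z^{-1}=\omega z\omega^{\mathsf T}$, so $zT_{x,y}=yxz^{-1}xy=gzg^{\mathsf T}$. If $z$ were fixed, then $z^{-1/2}gz^{1/2}$ would be orthogonal, which is impossible because $g$ has trace $8/3>2$. By Propositions \ref{gammatoS} and \ref{bruck}, the uniquely $2$-divisible Bruck loop $(Q,\oplus)$ does not arise by \eqref{B} from any uniquely $2$-divisible $\Gamma$-loop.
\end{example}

Unlike \eqref{G}, the description of $x\circ y$ as a fixed point can be stated without Theorem \ref{glauberman}. We do not know the answer to the following question.

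\begin{problem}
Can \eqref{F} be proved for finite reflection systems without the $Z^*$-theorem?
\end{problem}

\end{document}
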